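\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1 , #2 \rangle}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}

\begin{document}

\title{An Elementary Construction of a Pettis-Type Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kunze's criterion for integrability on norming dual pairs. The integral
is obtained as the limit of a bounded Cauchy net of Riemann sums, which are formed with the help
of measurable hulls. The only theorems needed from functional analysis are the Hahn-Banach theorem
and the uniform boundedness principle. The same sums also yield a refinement of the criterion due
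to Rodr\'iguez.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ with values in a Banach space $X$ can be integrated against a subspace $Y$ of $X^*$
by integrating the scalar functions $\dual{f}{y}$ for $y\in Y$. The result is a linear functional
on $Y$, and the difficulty lies in deciding whether it is represented by a vector of $X$. For a
Bochner integrable function it is. However, the orbits of a transition semigroup often fail to be
strongly measurable, so that a different criterion is called for.

Such a criterion is the main result on integration in the work of {\sc Kunze}
\cite[Theorem 4.4]{kunze}. It states that if $X$ carries a quasi-complete locally convex topology
$\tau$ with dual $Y$, then the integral belongs to $X$ for every scalarly measurable, almost
$\tau$-separably valued function whose norm has an integrable majorant. The purpose of this note
is to prove this theorem by elementary means.\medskip

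We know of two earlier proofs, and both rest on Grothendieck's completeness theorem
\cite[\S 21.9]{koethe}. The original one reduces the problem to a separable space, a bounded
function and a set of finite measure. It then uses a corollary of Grothendieck's theorem to locate
the integral in the completion of $(X,\tau)$, and a separation argument to bring it back to $X$.
{\sc Rodr\'iguez} \cite[Theorem 3.9]{rod} assumes that the Mackey topology is complete, and
verifies Grothendieck's condition by means of a metrizability lemma and Vitali's theorem. This
allows him to replace the majorant with uniform integrability. To recover Kunze's statement in this
way, one needs the further result that the Mackey topology of the pair is complete as soon as it is
quasi-complete.\medskip

Our proof, given in Section \ref{sect.int}, writes down approximations of the integral and lets
them converge. For a continuous seminorm $p$, separability provides a countable cover of the
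measure space by sets on which the integrand is almost constant with respect to $p$. We do not ask
whether these sets are measurable, but replace them with their measurable hulls. A single
functional cannot tell the difference, since an inequality between measurable functions that holds
on a set also holds almost everywhere on its hull. The resulting Riemann sums form a bounded Cauchy
net, which is just what quasi-completeness asks for. Thus we need neither Grothendieck's theorem
nor a completion, no compactness or metrizability argument, and no measurability theorem for vector
valued functions. The two facts about seminorms that we do need are proved in
Section \ref{sect.ndp}.\medskip

The ingredients have a long history. Sums over countable partitions go back to {\sc Birkhoff}
\cite{birkhoff}, and integration one seminorm at a time was studied by {\sc Thomas} \cite{thomas}
and {\sc Blondia} \cite{blondia}. Closest to our argument is the work of {\sc Beckmann} and
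{\sc Deitmar} \cite{bd}, from which we take the net indexed by all continuous seminorms, with sample
points in the range of the function. They assume that $f$ itself is measurable, and approximate $f$
by simple functions in the seminorms $\int p(\cdot)\,dm$. To follow that route under Kunze's
hypotheses, one has to show first that the functions $p(f-x)$ are measurable, as in the
measurability theorem of {\sc Pettis} \cite{pettis}. The hulls remove this step and the
approximation of $f$ in the mean. Measurable hulls are classical \cite[\S 12]{halmos}, and
outer measure is a familiar tool in vector integration, see \cite{edgar, kadets}. Our contribution
is their use in the present construction.

\subsection*{Notation}
Scalars are real or complex, and subspaces are linear. The norm dual of a Banach space $X$ is
written $X^*$. Topological terms refer to the norm unless the name of another topology is attached
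to them.

\section{Seminorms on Norming Dual Pairs}\label{sect.ndp}

The following terminology is that of \cite{kunze}.

\begin{defn}
Two Banach spaces $X$ and $Y$, paired by a bilinear form $\dual{\cdot}{\cdot}$, form a
{\it norming dual pair} if the pairing embeds $Y$ isometrically into $X^*$ and $X$ isometrically
into $Y^*$. A locally convex topology $\tau$ on $X$ is {\it consistent} if the $\tau$-continuous
linear functionals are exactly the maps $\dual{\cdot}{y}$ with $y\in Y$. It is {\it quasi-complete}
if all $\tau$-closed, $\tau$-bounded sets are $\tau$-complete; in that case, every $\tau$-bounded
$\tau$-Cauchy net converges.
\end{defn}

From now on, $(X,Y)$ is a norming dual pair and $\tau$ is a consistent topology on $X$. We write
$\cP$ for the set of all $\tau$-continuous seminorms, directed by the pointwise order. For
$p\in\cP$ we put
\[ K_p := \{ y\in Y \,:\, |\dual{x}{y}|\le p(x) \mbox{ for all } x\in X\}. \]

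\begin{prop}\label{p.seminorm}
For every $p\in\cP$ the following hold.
\begin{enumerate}
\item[(i)] $p(x)=\sup_{y\in K_p}|\dual{x}{y}|$ for all $x\in X$.
\item[(ii)] $K_p$ is norm-bounded. Hence $p$ is bounded on norm-bounded subsets of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given $x$, the Hahn-Banach theorem yields a linear functional $\ell$ with $|\ell|\le p$ and
$\ell(x)=p(x)$. Being $\tau$-continuous, $\ell$ is given by an element of $K_p$.

(ii) The set $K_p\subset X^*$ is pointwise bounded, so the uniform boundedness principle applies.
The second statement now follows from (i).
\end{proof}

\section{Construction of the Integral}\label{sect.int}

Let $(\Omega,\cF,m)$ be a measure space. It need not be $\sigma$-finite.

\begin{defn}
We call $f:\Omega\to X$ {\it scalarly $Y$-measurable} or {\it scalarly $Y$-integrable} if all the
functions $\dual{f}{y}$, $y\in Y$, are measurable or integrable, respectively. A scalarly
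$Y$-integrable function is {\it $Y$-integrable} if for each $A\in\cF$ there is an $x\in X$ with
\[ \dual{x}{y}=\int_A\dual{f}{y}\,dm \quad\mbox{for all } y\in Y. \]
Finally, $f$ is {\it almost $\tau$-separably valued} if, outside a null set, it takes its values in
a $\tau$-separable subspace of $X$.
\end{defn}

We can now state Kunze's criterion.

\begin{thm}\label{t.main}
Let $\tau$ be quasi-complete and let $f:\Omega\to X$ be scalarly $Y$-integrable and almost
$\tau$-separably valued. If $\|f\|$ has an integrable majorant, then $f$ is $Y$-integrable.
\end{thm}

The partitions for our Riemann sums come from the following lemma.

\begin{lem}\label{l.hull}
Let $\mu$ be a finite measure on $\cF$, let $h$ be a scalarly $Y$-measurable function with values
in a $\tau$-separable subspace $X_0$ of $X$, and let $p\in\cP$. Then there are a countable
partition $(A_n)\subset\cF$ of $\Omega$ and vectors $d_n\in h(\Omega)$ such that, for each $n$ and
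each $y\in K_p$,
\[ |\dual{h-d_n}{y}|\le 1 \quad \mbox{$\mu$-almost everywhere on } A_n. \]
\end{lem}

\begin{proof}
If $(z_n)$ is $\tau$-dense in $X_0$, then the sets $E_n:=\{p(h-z_n)<\frac12\}$ cover $\Omega$.
Discard the empty ones and pick $d_n\in h(E_n)$, so that $p(h-d_n)\le 1$ on $E_n$.

Let $H_n\in\cF$ be a hull of $E_n$, that is, a measurable superset of least measure. It is obtained
by intersecting a minimizing sequence of measurable supersets. For $y\in K_p$, the set
$G:=\{|\dual{h-d_n}{y}|\le 1\}$ is measurable and contains $E_n$. By minimality
$\mu(H_n\cap G)=\mu(H_n)$, and so $\mu(H_n\setminus G)=0$. Hence the sets
$A_n:=H_n\setminus\bigcup_{k<n}H_k$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $A\in\cF$ and put $\varphi(y):=\int_A\dual{f}{y}\,dm$. Choose an integrable function
$g:\Omega\to[0,\infty)$, a $\tau$-separable subspace $X_0$ and a null set $N\in\cF$ outside which
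$\|f\|\le g$ and $f\in X_0$. Let $h:=f/g$ on $(A\setminus N)\cap\{g>0\}$ and $h:=0$ elsewhere, and
let $d\mu:=g\,dm$. Then $c:=\mu(\Omega)$ is finite, $h$ is scalarly $Y$-measurable with values in
$X_0$, $\|h\|\le1$, and $\varphi(y)=\int_\Omega\dual{h}{y}\,d\mu$.\medskip

{\it Step 1 --} For $p\in\cP$, take $A_n$ and $d_n$ from Lemma \ref{l.hull} and put
\[ x_p:=\sum_n\mu(A_n)\,d_n . \]
As $\|d_n\|\le1$, the series converges in the Banach space $X$, and $\|x_p\|\le c$. Moreover,
\begin{equation}\label{eq.sum}
|\varphi(y)-\dual{x_p}{y}|\le\sum_n\int_{A_n}|\dual{h-d_n}{y}|\,d\mu\le c
\quad\mbox{for all } y\in K_p .
\end{equation}

{\it Step 2 --} Let $p\in\cP$ and $\eps>0$. If $q\in\cP$ and $q\ge\eps^{-1}p$, then
$\eps^{-1}K_p\subset K_q$, so \eqref{eq.sum}, applied to $q$, gives
\begin{equation}\label{eq.net}
|\varphi(y)-\dual{x_q}{y}|\le\eps c\quad\mbox{for all } y\in K_p .
\end{equation}
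By Proposition \ref{p.seminorm} (i), $p(x_q-x_r)\le2\eps c$ whenever $q,r\ge\eps^{-1}p$. Thus
$(x_q)_{q\in\cP}$ is a $\tau$-Cauchy net. It is $\tau$-bounded by Proposition
\ref{p.seminorm} (ii), and therefore has a $\tau$-limit $x\in X$. Each $y\in Y$ lies in $K_p$ for
$p:=|\dual{\cdot}{y}|$, so \eqref{eq.net} shows that
$\dual{x}{y}=\lim_q\dual{x_q}{y}=\varphi(y)$.
\end{proof}

The proof uses somewhat less than was assumed.

{\it The dual pair --} We needed only that $X$ is a Banach space and that the dual $Y$ of
$(X,\tau)$ is contained in $X^*$. It plays no role that $Y$ is closed or norming.\medskip

{\it The range of $f$ --} Lemma \ref{l.hull} deals with one seminorm at a time. Hence it suffices
that for each $p\in\cP$ there is a null set $N_p$ such that $f(\Omega\setminus N_p)$ is separable
with respect to $p$; this is the separability condition of \cite{bd}. It holds automatically if
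$X=Y^*$ and $\tau$ is the weak$^*$ topology, for then every $p\in\cP$ vanishes on a subspace of
finite codimension.\medskip

To conclude, we show that the same construction gives the refinement of Rodr\'iguez
\cite[Theorem 3.9]{rod}. Here too, $Y$ need not be closed or norming.

\begin{prop}\label{p.ui}
Let $m$ be finite and $\tau$ be complete. Let $f:\Omega\to X$ be scalarly $Y$-integrable and almost
$\tau$-separably valued. If the family $\{\dual{f}{y} : y\in Y,\ \|y\|\le1\}$ is uniformly
integrable, then $f$ is $Y$-integrable.
\end{prop}

\begin{proof}
Fix $A\in\cF$ and define $\varphi$ as before. Let $h:=f$ on $A\setminus N$ and $h:=0$ elsewhere,
where $N\in\cF$ is the null set from the separability assumption. Given $p\in\cP$, apply
Lemma \ref{l.hull} with $\mu=m$. Since $K_p$ is norm-bounded, uniform integrability provides a $k$
such that the integral of $|\dual{h}{y}|$ over $\bigcup_{n>k}A_n$ is at most $1$ for all
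$y\in K_p$. The vector $x_p:=\sum_{n\le k}m(A_n)d_n$ then satisfies
$|\varphi(y)-\dual{x_p}{y}|\le m(\Omega)+1$ for all $y\in K_p$. Now repeat Step 2 with
$c:=m(\Omega)+1$. As $\tau$ is complete, the net is not required to be bounded.
\end{proof}

\end{document}
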